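\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Cacti and cells via the standard basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bA}{\bar{A}}
\newcommand{\Cact}{\mathsf{Cact}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
We give a short proof of Losev's theorem that the cactus group of a Weyl group $W$ acts on $W$ compatibly with Kazhdan-Lusztig cells. The unitarized longest elements act on the standard basis of the Hecke algebra by orthogonal matrices over $\Z((v^{-1}))$, and any such matrix is a signed permutation matrix modulo $v^{-1}$. This produces the action without any Kazhdan-Lusztig theory. Positivity of the structure constants is used once, to show that left cells are permuted.
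\end{abstract}
\maketitle

\section{Introduction}
\subsection{Cells}\label{SS_cells}
Let $W$ be a Weyl group. We identify its Dynkin diagram $D$ with the set of simple reflections. The Hecke algebra $\Hecke_v$ is the $\Z[v^{\pm1}]$-algebra with basis $T_w$, $w\in W$, in which $T_xT_y=T_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and $(T_s-v)(T_s+v^{-1})=0$ for $s\in D$. Its Kazhdan-Lusztig basis gives rise to pre-orders $\preceq_L,\preceq_R,\preceq_{LR}$ on $W$, and hence to partitions of $W$ into left, right and two-sided cells. Each left cell $\sigma$ carries a $W$-module $[\sigma]$. We recall the definitions in Section \ref{SS_KL}.

A two-sided cell $\bc$ comes with a finite group $\bA_\bc$, \cite[Section 13.1]{Lu_orange}, and a left cell $\sigma\subset\bc$ comes with a conjugacy class of subgroups $H_\sigma\subset\bA_\bc$, the {\it Lusztig subgroups}, \cite[Proposition 3.8]{Lu_leading}. All we need to know is that, by its definition, this class depends only on $\bc$ and on the isomorphism class of $[\sigma]$. For instance, in the description from \cite[Section 6]{LO} that is used in \cite{Losev}, it is singled out by an isomorphism $\C(\bA_\bc/H_\sigma)\cong\Hom_W([\sigma],\operatorname{Spr})$, where $\operatorname{Spr}$ is the Springer module attached to $\bc$.

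\subsection{Cacti}
For $I\subset D$, let $W_I$ be the parabolic subgroup generated by $I$ and let $w_I$ be its longest element. The cactus group $\Cact_W$ has a generator $\tau_I$ for each connected subdiagram $I\subset D$, and the defining relations
\begin{equation}\label{eq:cactus}
\begin{split}
&\tau_I^2=1,\\
&\tau_I\tau_J=\tau_J\tau_I\quad\text{for $I\cup J$ disconnected},\\
&\tau_I\tau_J=\tau_J\tau_{I^*}\quad\text{for $I\subset J$, where $I^*=w_JIw_J$}.
\end{split}
\end{equation}

\subsection{Main result and earlier work}
We give a new proof of the following result of Losev, \cite[Theorem 1.1]{Losev}.

\begin{Thm}\label{Thm:main}
The group $\Cact_W\times\Cact_W$ acts on $W$ in such a way that the following hold.
\begin{itemize}
\item[(i)] An element of the first factor maps every right cell to itself, and maps every left cell onto a left cell with the same Lusztig subgroup.
\item[(ii)] The actions of the two factors are interchanged by $w\mapsto w^{-1}$.
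\item[(iii)] Let $I\subset D$ be connected, let $w''\in W_I$, and let $w'$ be the shortest element of $w'W_I$. Then, for the first factor, $\tau_I(w'w'')=w'\tau_I^{(I)}(w'')$. Here $\tau_I^{(I)}$ is the generator of $\Cact_{W_I}$ labelled by $I$, acting on $W_I$.
\item[(iv)] If $W$ has type $A$, then the first factor is transitive on every right cell.
\end{itemize}
\end{Thm}

(In the arXiv version of \cite{Losev}, the left hand side of (iii) is misprinted with $\tau_D$; the statement proved there is the one above.)

Losev's proof uses perverse equivalences of the category $\mathcal{O}$ and W-algebras. Bonnaf\'e \cite{Bonnafe} found a proof inside the Hecke algebra. It starts from the theorem of Mathas \cite{Mathas} and Lusztig \cite{Lu_longest} that $T_{w_I}$ acts on the cell modules of $W_I$ by monomial matrices, for which it needs the properties P1, P4, P8, P9 of \cite[Chapter 14]{Lu_book}. It then passes from $W_I$ to $W$ using Geck's theorem on induction of cells \cite{Geck}.

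We work instead with the elements $\xi_I=T_{w_I}(T_{w_I}^2)^{-1/2}$, which are known. They come from Drinfeld's unitarization trick \cite{Drinfeld}, and they satisfy (\ref{eq:cactus}) by \cite{EHKR} in type $A$ and by Rouquier and White \cite{RW} in general. For quantum groups, the crystal limit of the unitarized $R$-matrix was computed in \cite{KT}. The work closest to ours is that of Dos Santos and Parkinson \cite{DP}. They write $\xi_I$ by the interpolation formula used below, bound its coefficients by a sum of squares identity, and show that its limit recovers the action of Losev and Bonnaf\'e. Their argument takes the Mathas-Lusztig theorem and Bonnaf\'e's results as input.

Our main observation is that no such input is needed. The coefficients of $\xi_I$ lie in $\Z((v^{-1}))$, and this alone forces $T_w\xi_I$ to be congruent modulo $v^{-1}$ to some $\pm T_u$. We {\it define} $\tau_I(w):=u$. The cactus relations, (ii), (iii) and the claim about right cells are then immediate. The claim about left cells follows from a short lemma on endomorphisms of cell modules.

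Thus we do not use the Mathas-Lusztig theorem, induction of cells, any of P1--P15, or the asymptotic algebra. What we quote are the three basic properties of the Kazhdan-Lusztig basis listed in Section \ref{SS_KL} and, for (iv), the classical description of the cells of $\mathfrak{S}_n$. Of the three properties only positivity is deep. It is also the source of P1--P15 for equal parameters, see \cite[Chapter 15]{Lu_book}.

\subsection{Structure of the paper}
Section \ref{S_prelim} contains three lemmas on Hecke algebras. Theorem \ref{Thm:main} is proved in Section \ref{S_cacti}. Section \ref{S_ramif} is not needed for the proof. There we recover the involution of Mathas, check that our action is the one of \cite{Losev}, and comment on other Coxeter groups and parameters.

\section{Preliminaries on Hecke algebras}\label{S_prelim}
\subsection{The bilinear form}
Set $R:=\Z((v^{-1}))$ and $R_0:=\Z[[v^{-1}]]$. The ring $R$ is a domain, and each element of $R$ with leading coefficient $\pm1$ is invertible. A square matrix over $R_0$ is invertible if its reduction modulo $v^{-1}$ is invertible over $\Z$. We put
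$$\Hecke:=R\otimes_{\Z[v^{\pm1}]}\Hecke_v,\qquad L:=\bigoplus_{w\in W}R_0T_w.$$
For elements of $L$ or of $R_0$, the sign $\equiv$ means congruence modulo $v^{-1}L$ or $v^{-1}R_0$.

Let $a\mapsto a^\flat$ be the $R$-linear anti-automorphism of $\Hecke$ with $T_w^\flat=T_{w^{-1}}$. Define an $R$-bilinear form on $\Hecke$ by $(T_x,T_y)=\delta_{xy}$. Then
\begin{equation}\label{eq:adjoint}
(ah,h')=(h,a^\flat h'),\qquad (ha,h')=(h,h'a^\flat).
\end{equation}
Indeed, it suffices to take $a=T_s$. For $sw>w$, left multiplication by $T_s$ acts on the span of $T_w,T_{sw}$ by the symmetric matrix $\left(\begin{smallmatrix}0&1\\1&v-v^{-1}\end{smallmatrix}\right)$, and right multiplication is similar.

The next lemma is the device by which canonical bases are characterized up to sign, see \cite[Section 14.2]{Lu_quantum}. A version of it also appears in the proof of \cite[Theorem 2.3]{Lu_longest}.

\begin{Lem}\label{Lem:norm}
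If $h\in\Hecke$ and $(h,h)=1$, then $h\in L$ and $h\equiv\pm T_u$ for a unique $u\in W$.
\end{Lem}
\begin{proof}
Write $h=\sum_w a_wT_w$. Let $d$ be the largest of the degrees of the $a_w$, and let $n_w\in\Z$ be the coefficient of $v^d$ in $a_w$. The leading term of $\sum_w a_w^2=1$ is $(\sum_w n_w^2)v^{2d}$. Hence $d=0$ and $\sum_w n_w^2=1$.
\end{proof}

\subsection{The full twist}
Let $I\subset D$. For $s\in I$, set $s^*:=w_Isw_I$. We have $T_{w_I}=T_{s^*}T_{w_Is}=T_{w_Is}T_s$, and therefore
\begin{equation}\label{eq:conj}
T_{w_I}T_s=T_{s^*}T_{w_I}.
\end{equation}
In particular, $T_{w_I}^2$ commutes with $T_s$ for all $s\in I$. Its eigenvalues were found by Springer, see \cite[Theorem 9.2.2]{GP}. We include a version of his determinant argument.

\begin{Lem}\label{Lem:twist}
We have $\prod_{k}(T_{w_I}^2-v^{2k})=0$, where $k$ runs over the integers with $|k|\leqslant\ell(w_I)$.
\end{Lem}
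\begin{proof}
We may assume that $I=D$. Let $\chi(v,t)\in\Z[v^{\pm1},t]$ be the characteristic polynomial of left multiplication by $T_{w_D}^2$ on $\Hecke_v$. At $v=-1$ we have $T_s^2=1$ for all $s$, so $T_{w_D}^2=1$ and $\chi(-1,t)=(t-1)^{|W|}$.

Now specialize $v$ to a transcendental real number $v_0>0$. By (\ref{eq:adjoint}), $T_{w_D}$ acts by an invertible symmetric real matrix. So $T_{w_D}^2$ is diagonalizable with positive eigenvalues. Let $\lambda$ be one of them, let $V$ be its eigenspace, and set $d:=\dim V$. Each $T_s$ preserves $V$ and has eigenvalues in $\{v_0,-v_0^{-1}\}$. Hence
$$\lambda^d=\det(T_{w_D}|_V)^2=v_0^{2m}$$
for an integer $m$ with $|m|\leqslant d\,\ell(w_D)$. The Laurent polynomial $\chi(u^d,u^{2m})\in\Z[u^{\pm1}]$ thus vanishes at the transcendental number $u=v_0^{1/d}$, so it is zero. Taking $u=e^{\pi i/d}$, we get $e^{2\pi im/d}=1$. Therefore $\lambda=v_0^{2k}$, where $k=m/d$ is an integer and $|k|\leqslant\ell(w_D)$. So the product in the lemma vanishes at $v=v_0$. As $v_0$ is transcendental, the product is zero.
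\end{proof}

\subsection{The Kazhdan-Lusztig basis}\label{SS_KL}
We write $C_w$ for the basis denoted by $C'_w$ in \cite{KL}, so that $C_s=T_s+v^{-1}$. Define $h_{x,y,z}\in\Z[v^{\pm1}]$ by $C_xC_y=\sum_zh_{x,y,z}C_z$. We use the following facts.
\begin{itemize}
\item[(KL1)] $C_w\in T_w+\sum_{y<w}v^{-1}\Z[v^{-1}]T_y$. In particular, the elements $C_w$ form an $R_0$-basis of $L$, and $C_w\equiv T_w$.
\item[(KL2)] Let $s\in D$. If $sw<w$, then $C_sC_w=(v+v^{-1})C_w$. If $sw>w$, then $C_sC_w$ is a $\Z$-linear combination of elements $C_u$ with $su<u$.
\item[(KL3)] The coefficients of all $h_{x,y,z}$ are nonnegative.
\end{itemize}
For (KL1) and (KL2), see \cite[Theorem 1.1 and Section 2.3]{KL}. For (KL3), see \cite[Section 3]{Lu_affine} or \cite[Corollary 1.2]{EW}.

The pre-order $\preceq_L$ is generated by the relations $z\preceq_Ly$ for $h_{s,y,z}\neq0$, $s\in D$. The pre-order $\preceq_R$ is defined in the same way by right multiplication, and $\preceq_{LR}$ is generated by these two. Cells are the corresponding equivalence classes.

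For $X\subset W$, let $\Hecke(X)$ be the $R$-span of the $C_w$ with $w\in X$. If $X$ is closed under going down in $\preceq_L$ (resp., $\preceq_R$), then $\Hecke(X)$ is a left (resp., right) ideal. For a left cell $\sigma$, set
$$X_\sigma:=\{w\mid w\preceq_L\sigma\},\qquad Y_\sigma:=X_\sigma\setminus\sigma,\qquad [\sigma]_R:=\Hecke(X_\sigma)/\Hecke(Y_\sigma).$$
The left $\Hecke$-module $[\sigma]_R$ has a basis $C_w$, $w\in\sigma$, in which $C_x$ acts by the matrix with entries $h_{x,y,z}$, $y,z\in\sigma$. Setting $v=1$ in these matrices gives the $W$-module $[\sigma]$. The other basis of \cite{KL} is obtained from ours by the substitution $v\mapsto-v^{-1}$. It gives the same cells and twists all $[\sigma]$ by the sign character, so the choice of basis is immaterial.

For $y,z\in W$, set
$$m(y,z):=\max_{x\in W}\deg h_{x,y,z}\in\Z\cup\{-\infty\}.$$
The following lemma is our only use of (KL3). Its proof is the argument by which Lusztig shows that the $a$-function is monotone, see \cite[Chapter 15]{Lu_book}.

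\begin{Lem}\label{Lem:degree}
If $z'\preceq_Lz$, then $m(y,z')\geqslant m(y,z)$ for all $y\in W$. In particular, $m(y,\bullet)$ is constant on each left cell.
\end{Lem}
\begin{proof}
We may assume that $z'\neq z$, that $h_{s,z,z'}\neq0$ for some $s\in D$, and that $m(y,z)\neq-\infty$. By (KL2), $sz>z$ and $h_{s,z,z'}$ is a nonzero constant. Pick $x$ with $\deg h_{x,y,z}=m(y,z)$.

We claim that $sx>x$. Otherwise $(v+v^{-1})C_xC_y=C_s(C_xC_y)$, and by (KL2) the right hand side involves only elements $C_u$ with $su<u$. This contradicts $h_{x,y,z}\neq0$. So $sx>x$, and all $h_{s,x,u}$ are constants.

The coefficient of $C_{z'}$ in $C_sC_xC_y$ equals
$$\sum_uh_{s,x,u}h_{u,y,z'}=\sum_uh_{x,y,u}h_{s,u,z'}.$$
The left hand side has degree at most $m(y,z')$. On the right hand side the term with $u=z$ has degree $m(y,z)$, and by (KL3) there is no cancellation.
\end{proof}

\section{Cactus group actions}\label{S_cacti}
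\subsection{The elements $\xi_I$}\label{SS_xi}
Set $N:=\ell(w_D)$. For distinct integers $j,k$, the element $v^{2k}-v^{2j}$ is invertible in $R$. So the interpolation polynomial
$$f(t):=\sum_{|k|\leqslant N}v^{-k}\prod_{|j|\leqslant N,\ j\neq k}\frac{t-v^{2j}}{v^{2k}-v^{2j}}$$
has coefficients in $R$. It satisfies $f(v^{2k})=v^{-k}$ for $|k|\leqslant N$. For $I\subset D$, we define
$$\xi_I:=T_{w_I}f(T_{w_I}^2)\in\Hecke.$$

By Lemma \ref{Lem:twist}, a polynomial in $R[t]$ that vanishes at all $v^{2k}$ with $|k|\leqslant\ell(w_I)$ also vanishes at $T_{w_I}^2$. It follows that $\xi_I$ does not change if we replace $N$ by $\ell(w_I)$. In other words, $\xi_I$ is the same whether it is computed for $W$ or for $W_I$.

\begin{Lem}\label{Lem:xi}
We have $\xi_I^\flat=\xi_I$, and $\xi_IT_s=T_{s^*}\xi_I$ for $s\in I$. The elements $\xi_I$ satisfy the relations (\ref{eq:cactus}).
\end{Lem}
\begin{proof}
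The first claim holds because $T_{w_I}^\flat=T_{w_I}$, and the second follows from (\ref{eq:conj}). The polynomial $tf(t)^2-1$ vanishes at all $v^{2k}$ with $|k|\leqslant N$, so $\xi_I^2=1$. If $I,J$ are connected and $I\cup J$ is not, then $T_{w_I}$ and $T_{w_J}$ commute, and hence so do $\xi_I$ and $\xi_J$. If $I\subset J$, then by the second claim conjugation by $\xi_J$ takes $T_{w_I}$ to $T_{w_{I^*}}$. So it takes $\xi_I$ to $\xi_{I^*}$.
\end{proof}

\subsection{The action, and proof of (ii) and (iii)}\label{SS_action}
By (\ref{eq:adjoint}) and Lemma \ref{Lem:xi},
$$(T_w\xi_I,T_w\xi_I)=(T_w,T_w\xi_I^2)=1.$$
Lemma \ref{Lem:norm} now shows that $L\xi_I\subset L$ and that there is a unique map $\tau_I:W\to W$ with
\begin{equation}\label{eq:right}
T_w\xi_I\equiv\pm T_{\tau_I(w)}.
\end{equation}
It follows that $T_w\xi_J\xi_I\equiv\pm T_{\tau_I\tau_J(w)}$. So the equalities $\xi_I^2=1$, $\xi_J\xi_I=\xi_I\xi_J$ and $\xi_J\xi_I=\xi_{I^*}\xi_J$ give the three relations (\ref{eq:cactus}) for the maps $\tau_I$. This is the action of the first factor.

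Set $\tau'_I(w):=\tau_I(w^{-1})^{-1}$. These maps also satisfy (\ref{eq:cactus}). Applying $\flat$ to (\ref{eq:right}), we see that $\xi_IL\subset L$ and
\begin{equation}\label{eq:left}
\xi_IT_w\equiv\pm T_{\tau'_I(w)}.
\end{equation}
Reducing $(\xi_JT_w)\xi_I=\xi_J(T_w\xi_I)$ modulo $v^{-1}$, we get $\tau_I\tau'_J=\tau'_J\tau_I$. We let the second factor act by the maps $\tau'_I$. This gives an action of $\Cact_W\times\Cact_W$ that satisfies (ii).

Let $w',w''$ be as in (iii), and write $T_{w''}\xi_I=\sum_{u\in W_I}a_uT_u$. Since $T_{w'}T_u=T_{w'u}$ for all $u\in W_I$, we have $T_{w'w''}\xi_I=\sum_{u\in W_I}a_uT_{w'u}$. Reducing both equalities modulo $v^{-1}$ proves (iii).

\subsection{Cells and Lusztig subgroups}\label{SS_proof_i}
It is enough to prove (i) for a generator $\tau_I$. By (KL1) and (\ref{eq:right}), we have
\begin{equation}\label{eq:C}
C_w\xi_I\equiv\pm C_{\tau_I(w)}.
\end{equation}

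\subsubsection{Right cells}\label{SSS_right}
By (\ref{eq:C}), $C_{\tau_I(w)}$ occurs in $C_w\xi_I$ with a nonzero coefficient. Hence $\tau_I(w)\preceq_Rw$. Replacing $w$ by $\tau_I(w)$ gives $w\preceq_R\tau_I(w)$. So $\tau_I$ maps each right cell to itself.

\subsubsection{Regular homomorphisms}
Each of the left $\Hecke$-modules $\Hecke$ and $[\sigma]_R$ has a basis of elements $C_w$. Call an $\Hecke$-linear map between two such modules {\it regular} if its matrix in these bases has entries in $R_0$. The {\it limit} of a regular map is the reduction of this matrix modulo $v^{-1}$. We view it as a map between the groups $\Z W$ or $\Z\sigma$. Taking limits is compatible with composition.

\begin{Lem}\label{Lem:split}
For each left cell $\sigma$, there are regular maps $\iota_\sigma:[\sigma]_R\to\Hecke$ and $\pi_\sigma:\Hecke\to[\sigma]_R$ whose limits are the inclusion $\Z\sigma\to\Z W$ and the coordinate projection $\Z W\to\Z\sigma$.
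\end{Lem}
\begin{proof}
Let $X$ be $X_\sigma$ or $Y_\sigma$. By (KL1), $(C_x,C_y)\equiv\delta_{xy}$. So the Gram matrix of the $C_x$, $x\in X$, has an inverse $(g_{xy})$ over $R_0$, and $g_{xy}\equiv\delta_{xy}$. The map
$$p_X(h):=\sum_{x,y\in X}(h,C_x)\,g_{xy}\,C_y$$
is the projection of $\Hecke$ onto $\Hecke(X)$ along $\Hecke(X)^\perp$. By (\ref{eq:adjoint}), the orthogonal complement of a left ideal is a left ideal, so $p_X$ is $\Hecke$-linear. The formula shows that $p_X$ is regular and that its limit is the coordinate projection onto $\Z X$. Now put
$$\pi_\sigma(h):=p_{X_\sigma}(h)+\Hecke(Y_\sigma),\qquad \iota_\sigma(h+\Hecke(Y_\sigma)):=h-p_{Y_\sigma}(h).\qedhere$$
\end{proof}

\begin{Lem}\label{Lem:scalar}
If the limit of a regular endomorphism of $[\sigma]_R$ is a diagonal matrix, then it is a scalar matrix.
\end{Lem}
\begin{proof}
Let $d_w$, $w\in\sigma$, be the diagonal entries of the limit. Let $a$ be the maximum of $m(y,z)$ over $y,z\in\sigma$. It is finite, because $h_{1,y,y}=1$. By Lemma \ref{Lem:degree}, there is $y\in\sigma$ such that $m(y,z)=a$ for {\it all} $z\in\sigma$.

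Given $z\in\sigma$, pick $x$ with $\deg h_{x,y,z}=a$. By the choice of $a$, the matrix of $v^{-a}C_x$ on $[\sigma]_R$ has entries in $R_0$. Its reduction modulo $v^{-1}$ has a nonzero entry in row $z$ and column $y$. This reduction commutes with $\operatorname{diag}(d_w)$, since the endomorphism commutes with $v^{-a}C_x$. Therefore $d_z=d_y$.
\end{proof}

\subsubsection{Left cells}
Let $r:\Hecke\to\Hecke$ be right multiplication by $\xi_I$. By (\ref{eq:C}), $r$ is regular with limit $w\mapsto\pm\tau_I(w)$. Let $\sigma$ be a left cell, and choose a left cell $\sigma'$ that meets $\tau_I(\sigma)$. Consider the regular maps
$$\phi:=\pi_{\sigma'}\circ r\circ\iota_\sigma:[\sigma]_R\to[\sigma']_R,\qquad \psi:=\pi_\sigma\circ r\circ\iota_{\sigma'}:[\sigma']_R\to[\sigma]_R.$$
The limit of $\psi\circ\phi$ sends $w\in\sigma$ to $\pm w$ if $\tau_I(w)\in\sigma'$, and to $0$ otherwise. It is thus diagonal and nonzero. By Lemma \ref{Lem:scalar} it is a nonzero scalar, which means that $\tau_I(\sigma)\subset\sigma'$. As $\sigma$ meets $\tau_I(\sigma')$, the same argument gives $\tau_I(\sigma')\subset\sigma$. So $\tau_I(\sigma)=\sigma'$.

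The limit of $\phi$ is therefore a signed permutation matrix, and $\phi$ is an isomorphism. Hence each $T_w$ has the same trace on $[\sigma]_R$ and on $[\sigma']_R$. These traces are Laurent polynomials. Setting $v=1$, we see that the $W$-modules $[\sigma]$ and $[\sigma']$ have the same character, so they are isomorphic. By \ref{SSS_right}, $\sigma$ and $\sigma'$ lie in the same two-sided cell. So their Lusztig subgroups agree, see Section \ref{SS_cells}. This proves (i).

\subsection{Type A}
Let $W=\mathfrak{S}_n$, and write permutations in one-line notation. The right cells are the fibers of the insertion tableau in the RSK correspondence, see \cite{KL} and \cite[Section 6.5]{BB}. By Knuth's theorem \cite{Knuth}, they are therefore the equivalence classes generated by the moves
\begin{equation}\label{eq:Knuth}
bac\leftrightarrow bca,\qquad acb\leftrightarrow cab\qquad(a<b<c)
\end{equation}
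on three consecutive entries.

\begin{Ex}\label{Ex:S3}
Let $n=3$ and $D=\{s,t\}$. The right cell of $s$ is $\{s,st\}$, and the left cell of $t$ is $\{t,st\}$. By Lemma \ref{Lem:xi}, $T_s\xi_D=\xi_DT_t$. So (\ref{eq:right}) and (\ref{eq:left}) give $\tau_D(s)=\tau'_D(t)$. By (i) and (ii), this element lies in both of these cells, so it equals $st$. Thus $\tau_D$ swaps $s$ and $st$. By symmetry, it swaps $t$ and $ts$.
\end{Ex}

For general $n$, take $s=(i,i+1)$, $t=(i+1,i+2)$ and $I=\{s,t\}$. An element $w'$ is shortest in $w'W_I$ exactly when its entries $a,b,c$ in positions $i,i+1,i+2$ increase. In these positions, the elements $w's$, $w'st$, $w't$, $w'ts$ read $bac$, $bca$, $acb$, $cab$, respectively. By (iii) and Example \ref{Ex:S3}, $\tau_I$ performs both moves (\ref{eq:Knuth}). So each right cell is a single orbit. This proves (iv) and completes the proof of Theorem \ref{Thm:main}.

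\section{Ramifications}\label{S_ramif}
\subsection{Comparison with wall-crossing bijections}
The following form of the theorem of Mathas \cite{Mathas} is a consequence of our lemmas. Here we also use that $C_w^\flat=C_{w^{-1}}$, and that $C_w$ is fixed by the bar involution $v\mapsto v^{-1}$, $T_x\mapsto T_{x^{-1}}^{-1}$ of $\Hecke_v$.

\begin{Prop}\label{Prop:Mathas}
For each left cell $\sigma$, there is $k\in\Z$ such that $T_{w_D}C_w=\pm v^kC_{\tau'_D(w)}$ in $[\sigma]_R$ for all $w\in\sigma$.
\end{Prop}
\begin{proof}
For $|k|\leqslant N$, set $e_k:=\prod_{j\neq k}(T_{w_D}^2-v^{2j})/(v^{2k}-v^{2j})\in\Hecke$, where $|j|\leqslant N$. These are $\flat$-invariant central orthogonal idempotents with sum $1$, and $\xi_De_k=v^{-k}T_{w_D}e_k$. Since $(2e_k-1)^2=1$, Lemma \ref{Lem:norm} gives $(2e_k-1)T_w\equiv\pm T_u$ for some $u$. Reducing modulo $2$ shows that $u=w$. Hence $e_k$ acts on $\Hecke$, and so on $[\sigma]_R$, as a regular map with diagonal limit. By Lemma \ref{Lem:scalar}, the limit on $[\sigma]_R$ is $0$ or $1$. So one of the idempotents $1-e_k$, $e_k$ is invertible on $[\sigma]_R$, that is, $e_k$ acts by $0$ or $1$.

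It follows that $\xi_D$ acts on $[\sigma]_R$ as $v^{-k}T_{w_D}$ for some $k$. Its matrix $M$ then has entries in $R_0\cap\Z[v^{\pm1}]=\Z[v^{-1}]$. The bar involution inverts $v^{-k}T_{w_D}$, so $\overline{M}=M^{-1}=M$. Thus $M$ is constant. It equals its reduction modulo $v^{-1}$, which is given by (\ref{eq:left}).
\end{proof}

Applying $\flat$, we see that $C_{\tau_D(w)}$ occurs in $C_wT_{w_D}$. It is shown in \cite{Losev}, in the course of the proof of (iv), that exactly one basis element from the two-sided cell of $w$ occurs in $C_wT_{w_D}$, and that its label is the image of $w$ under the wall-crossing bijection for $D$. So that bijection is $\tau_D$. By (ii) and (iii), the action constructed here coincides with Losev's.

\subsection{Unequal parameters and other Coxeter groups}
For a finite Coxeter group with equal parameters, (KL3) holds by \cite{EW}. So our proof of (i)--(iii) applies, with isomorphisms of cell modules in place of the claim about Lusztig subgroups.

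Now let $W$ be any Coxeter group of finite rank, and let the Hecke algebra be defined by $(T_s-v^{\varphi(s)})(T_s+v^{-\varphi(s)})=0$ for a weight function $\varphi$ with positive integer values. The cactus group is generated by the $\tau_I$ with $I$ connected and $W_I$ finite. For such $I$, Lemma \ref{Lem:twist} holds with the same proof once $\ell(w_I)$ is replaced by $\varphi(w_I)$. Take for $N$ the largest of the numbers $\varphi(w_I)$. Sections \ref{SS_xi}, \ref{SS_action} and \ref{SSS_right} then go through unchanged. We get an action of $\Cact_W\times\Cact_W$ on $W$ that satisfies (ii) and (iii), and whose first factor preserves every right cell. Unlike the construction in \cite{Bonnafe}, this assumes none of Lusztig's conjectures. Our argument does not show that left cells are permuted in this generality, since Lemmas \ref{Lem:split} and \ref{Lem:scalar} use the finiteness of $W$ and Lemma \ref{Lem:degree} uses equal parameters.

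\end{document}
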